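\documentclass[12pt]{amsart}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand\div{\operatorname{div}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\Lap}{\Delta}
\newcommand{\E}{\mathbb{E}}
\renewcommand*\d{\mathop{}\!\mathrm{d}}

\title[Harmonic measure and sharp area bounds]{Harmonic measure, exit times and sharp area bounds for minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among Euclidean domains of given volume, the ball is the one that Brownian motion takes longest to leave. This fact, like Talenti's sharp bound for solutions of the Poisson equation, is normally deduced from the sharp isoperimetric inequality. For minimal submanifolds of a curved space, that inequality is in general not available.

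We prove both results, with sharp constants, for minimal submanifolds of any dimension and codimension in a Cartan--Hadamard manifold. We also obtain the sharp comparison for the Laplace transform of the exit time. The proofs come from a monotonicity formula that contains an arbitrary positive harmonic function. The same method applies to domains in noncompact rank one symmetric spaces. In any ball smaller than a hemisphere, it gives the sharp area bound for minimal submanifolds through a prescribed point, in every codimension, once the dimension is large enough.
\end{abstract}

\maketitle

\section{Introduction}

Lower bounds for the area of a minimal submanifold tend to have one of two sources. Monotonicity formulae hold in every codimension and need only an upper curvature bound, but they concern a special family of balls. The sharp isoperimetric inequality concerns all domains, and through symmetrisation it gives sharp estimates for elliptic equations, but it is far harder to establish. In this paper we show that several basic estimates of symmetrisation theory follow from monotonicity alone.

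The model for our results is the following theorem. It was conjectured by Alexander, Hoffman and Osserman \cite{AHO} and proven by Brendle and Hung.

\begin{theorem}[\cite{BH}]
\label{thm:BH}
Let $\Sigma^k$ be a minimal submanifold of the unit ball $B^n_1$ with $\pr\Sigma\subset \pr B^n_1$, and let $y\in \Sigma$. Then $|\Sigma|\geq |B^k_1|(1-|y|^2)^{k/2}$.
\end{theorem}

Zhu \cite{Z} derived this bound from a moving-centre monotonicity formula, which says that $s^{-k/2}|\Sigma\cap\{|x-y|^2<sH\}|$ is nondecreasing in $s$ when $H=1-2\langle x,y\rangle+|y|^2$. Naff and Zhu \cite{NZ1,NZ2} later treated hyperbolic space, and the sphere under a restriction on the ball and the point.

Our starting point is that $H$ may be replaced by any positive harmonic function on $\Sigma$ (Theorem \ref{thm:mono}). By solving a Dirichlet problem, one can then arrange for $\Sigma$ itself to be a member of the monotone family, whatever the shape of its boundary. The resulting area bounds are best expressed through Brownian motion.

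\begin{definition}
Let $\Sigma^k$ be a compact manifold with boundary and let $\kappa\leq 0$. We write $\Sigma^*$ for a geodesic ball with $|\Sigma^*|=|\Sigma|$ in the $k$-dimensional simply connected space form of curvature $\kappa$. Given an interior point $y\in\Sigma$, we let $\tau$ be the exit time from $\Sigma$ of Brownian motion started at $y$. We let $\tau^*$ be the exit time from $\Sigma^*$ of Brownian motion started at its centre.
\end{definition}

Our main result is the following comparison (see also Theorem \ref{thm:exit}).

\begin{theorem}
\label{thm:main}
Let $N$ be a complete, simply connected manifold with sectional curvature at most $\kappa\leq 0$. Let $\Sigma^k\subset N$, $k\geq 2$, be a compact connected minimal submanifold with boundary, of any codimension. Then for every interior point $y$,
\begin{equation}
\label{eq:main}
\E\,\tau\leq \E\,\tau^*,\qquad\text{and}\qquad \E\, e^{-\lambda\tau}\geq \E\, e^{-\lambda\tau^*}\quad\text{for all }\lambda>0.
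\end{equation}
Equality holds in any one of these inequalities if and only if $\Sigma$ is a totally geodesic ball of constant curvature $\kappa$ centred at $y$.
\end{theorem}

Theorem \ref{thm:BH} is the first inequality in the case that $\pr\Sigma$ lies on a Euclidean sphere. The hyperbolic theorem of \cite{NZ1} is the second inequality with $\lambda=k$, in the case that $\pr\Sigma$ lies on a geodesic sphere (see Corollary \ref{cor:prescribed}). Applying Theorem \ref{thm:main} to the superlevel sets of the Green's function, we obtain the analogue of a classical estimate of Weinberger \cite{W} and Talenti \cite{T}.

\begin{theorem}
\label{thm:introtalenti}
Let $\Sigma\subset N$ be as in Theorem \ref{thm:main}, and let $f$ be a bounded measurable function on $\Sigma$. Let $f^*$ be the symmetric decreasing rearrangement of $|f|$ on $\Sigma^*$. If $-\Lap v=f$ on $\Sigma$ and $-\Lap v^*=f^*$ on $\Sigma^*$, both with zero boundary values, then
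\begin{equation}
\sup_\Sigma|v|\leq \sup_{\Sigma^*}v^*.
\end{equation}
\end{theorem}

The underlying geometric fact holds for either sign of $\kappa$. Write $|B^k_\kappa(t)|$ for the volume of a ball of radius $t$ in the $k$-dimensional space form of curvature $\kappa$.

\begin{theorem}
\label{thm:introharm}
Let $N$ have sectional curvature at most $\kappa\in\mathbb{R}$. Let $\Sigma^k\subset N$, $k\geq2$, be a compact connected minimal submanifold with nonempty boundary, let $y$ be an interior point, and put $r=d_N(\cdot,y)$. Suppose that on $\Sigma$ the function $r$ is less than the injectivity radius at $y$, and is at most $\frac{\pi}{2\sqrt\kappa}$ if $\kappa>0$. Then
\begin{equation}
\label{eq:introharm}
|\Sigma|\geq \int_{\pr\Sigma}|B^k_\kappa(r)|\d\mu_y,
\end{equation}
where $\mu_y$ is the harmonic measure of $\Sigma$ seen from $y$. Equality holds if and only if $\Sigma$ is a totally geodesic ball of constant curvature $\kappa$ centred at $y$.
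\end{theorem}

Classical monotonicity gives (\ref{eq:introharm}) with the minimum over $\pr\Sigma$ in place of the average. For holomorphic disks in $\mathbb{C}$, inequality (\ref{eq:introharm}) goes back to Alexander, Taylor and Ullman \cite{ATU}. Function theory of this kind was also the approach of Alexander and Osserman \cite{AO} to Theorem \ref{thm:BH} for simply connected surfaces.

For Euclidean domains, the comparison of exit times is a classical consequence of symmetrisation \cite{T,AS}. On Riemannian manifolds it has been studied under isoperimetric hypotheses \cite{CGL,GP}. Markvorsen \cite{M} and Markvorsen and Palmer \cite{MP} gave exit time comparisons for extrinsic balls in minimal submanifolds, in terms of the radius.

Theorems \ref{thm:main} and \ref{thm:introtalenti} follow by symmetrisation wherever the sharp isoperimetric inequality is known. This covers minimal submanifolds of $\mathbb{R}^n$ of codimension at most two, by Brendle \cite{B}; see \cite{XZ} for an account of recent work in codimensions three and four. It also covers domains in Cartan--Hadamard manifolds, by the recent solution of the Cartan--Hadamard conjecture \cite{OAI} (see also \cite{ADNR}). In arbitrary codimension, sharp $L^p$-Sobolev inequalities have been proven for $p=2$ \cite{CM,OAI}, and for $2\leq p<k$ on Euclidean minimal submanifolds \cite{XZ}. Their extremals are not supported on balls, and we do not know how to recover the constants in (\ref{eq:main}) from them.

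We do not prove the sharp isoperimetric inequality here, nor the Faber--Krahn or Saint-Venant inequalities. All of our estimates are taken at a single point. The Faber--Krahn inequality would correspond to negative $\lambda$ in (\ref{eq:main}), and there a convexity property used in our proof fails.

Theorem \ref{thm:introharm} is proven in Section \ref{sec:min}, Theorem \ref{thm:main} in Section \ref{sec:exit}, and Theorem \ref{thm:introtalenti} in Section \ref{sec:green}. The main tool is an identity (Lemma \ref{lem:identity}) obtained from a vector field that vanishes on $\pr\Sigma$. This field is modelled on those of \cite{BH,NZ1}. The difference is that it is built from a solution of an equation on $\Sigma$, rather than from ambient data.

\subsection{Area bounds in other ambient spaces}

In Section \ref{sec:rankone} we show that geodesic balls maximise the mean exit time among domains of given volume in every noncompact rank one symmetric space. Outside constant curvature, we are not aware of a proof that these balls are isoperimetric. We also treat complex submanifolds of complex hyperbolic space.

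In Section \ref{sec:sphere} we turn to the prescribed point problem in the sphere. The monotonicity formula of \cite{NZ2} requires $\cos(R+d)\geq\sqrt{2/k}$, where $R$ is the radius of the ball and $d$ is the distance from its centre to the point. The presence of points of the ball at distance more than $\pi/2$ from the prescribed point is identified in \cite{NZ1,NZ2} as an obstruction to the method there. We pass this obstruction in high dimensions.

\begin{theorem}
\label{thm:introsphere}
Let $\Sigma^k$ be a compact connected minimal submanifold in a closed ball of radius $R<\pi/2$ in the unit sphere $\mathbb{S}^n$, with $\pr\Sigma$ on the boundary of the ball. Let $d<R$ be the distance from $\Sigma$ to the centre, and define $\rho_0\in(0,R]$ by $\cos\rho_0=\cos R/\cos d$. If
\begin{equation}
\label{eq:kcond}
k\geq 2+6\sec^2\!\rho_0\,\log(8\sec\rho_0),
\end{equation}
then $|\Sigma|$ is at least the area of a totally geodesic $k$-disk of radius $\rho_0$, with equality only for such a disk.
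\end{theorem}

Since $\rho_0\leq R$, condition (\ref{eq:kcond}) holds for all $d$ and all $n$ once $k$ is large in terms of $R$. We do not settle the remaining cases. We also observe in Section \ref{sec:sphere} that the unweighted area ratio is not monotone in the hemisphere, which answers a question left open in \cite{Z,NZ2}.

\subsection{Notation}

Throughout, $k\geq 2$ and $\Sigma^k\subset N$ is a compact embedded submanifold with nonempty smooth boundary. Codimension zero is allowed, and $\Sigma$ is connected unless stated otherwise. We fix an interior point $y$, set $r=d_N(\cdot,y)$, and assume that $r$ is less than the injectivity radius at $y$ wherever it is used.

The symbols $\nabla$, $\div$ and $\Lap$ refer to $\Sigma$, and $\ol\nabla$ refers to $N$. Thus $|\nabla r|\leq 1$. We write $\sigma=|\mathbb{S}^{k-1}|$.

Brownian motion has generator $\Lap$. So $\E\,\tau=u(y)$ and $\E\, e^{-\lambda\tau}=\psi(y)$, where
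\begin{equation}
\label{eq:upsi}
\Lap u=-1,\quad u|_{\pr\Sigma}=0;\qquad\qquad \Lap\psi=\lambda\psi,\quad \psi|_{\pr\Sigma}=1.
\end{equation}
Likewise, $\int g\d\mu_y$ is the value at $y$ of the harmonic extension of $g$. These may be taken as definitions, and no probability is needed below.

Let $\sn$ solve $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$, and let $\ct=\sn'/\sn$. If $N$ has sectional curvature at most $\kappa$, the Hessian comparison theorem gives $\ol\nabla^2r\geq \ct(r)(g-dr^2)$ for $0<r<\pi/\sqrt{\kappa}$, the upper bound being void if $\kappa\leq0$. On a minimal submanifold it follows that
\begin{equation}
\label{eq:hess}
\Lap r\geq \ct(r)\,(k-|\nabla r|^2).
\end{equation}

\section{Minimal submanifolds}
\label{sec:min}

We begin with the monotonicity formula. It already gives the first inequality of Theorem \ref{thm:main} when $\kappa=0$. Write $x=r\ol\nabla r$ for the position vector based at $y$, and $x^T,x^\perp$ for its tangential and normal parts.

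\begin{theorem}
\label{thm:mono}
Let $\Sigma^k$ be a minimal submanifold of a Cartan--Hadamard manifold. Let $H$ be a smooth positive function on $\Sigma$ with $\Lap H\geq0$, and put $E_s=\{r^2<sH\}\subset\Sigma$. On any interval of $s$ for which $r^2>sH$ on $\pr\Sigma$, we have in the sense of distributions
\begin{equation}
\label{eq:mono}
\frac{d}{ds}\left(s^{-\frac k2}|E_s|\right)\geq s^{-\frac{k+2}{2}}\int_{\pr E_s}\frac{|x^\perp|^2+\frac{s^2}{4}|\nabla H|^2}{|2x^T-s\nabla H|}\geq 0.
\end{equation}
In particular $|E_s|\geq |B^k_1|\,(sH(y))^{k/2}$.
\end{theorem}

\begin{proof}
This is the computation of \cite{Z}, with the constant vector there replaced by $-\frac12\nabla H$. Let $s$ be a regular value of $f=r^2/H$. On $\pr E_s$ we have $H\nabla f=2x^T-s\nabla H$. The field $X=x^T+\frac s2\nabla H$ has $\div X\geq k$, so
\[
\frac k2|E_s|\leq \frac12\int_{\pr E_s}\frac{\langle X,2x^T-s\nabla H\rangle}{|2x^T-s\nabla H|}
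=\int_{\pr E_s}\frac{|x^T|^2-\frac{s^2}{4}|\nabla H|^2}{|2x^T-s\nabla H|}.
\]
By the coarea formula, and since $sH=|x|^2$ on $\pr E_s$,
\[
s\frac{d}{ds}|E_s|=\int_{\pr E_s}\frac{|x|^2}{|2x^T-s\nabla H|}.
\]
Subtracting gives (\ref{eq:mono}) at regular values, hence almost everywhere. The singular part of the derivative is nonnegative because $|E_s|$ is nondecreasing. Finally, $s^{-k/2}|E_s|\to|B^k_1|H(y)^{k/2}$ as $s\searrow0$.
\end{proof}

\begin{remark}
Take $H=r^2+2ku$, with $u$ as in (\ref{eq:upsi}). Then $\Lap H\geq0$, and $H=r^2$ on $\pr\Sigma$. Letting $s\nearrow1$ gives $|\Sigma|\geq|B^k_1|(2ku(y))^{k/2}$, which is the inequality $\E\,\tau\leq\E\,\tau^*$ for $\kappa=0$.
\end{remark}

For other curvatures, and for the Laplace transform, the sets $E_s$ have no useful scaling. We therefore pass to an integrated form of the argument.

\begin{definition}
A \emph{profile} is a positive function $a$ on an interval $(0,\ell)$ such that $a(t)/t^{k-1}$ extends to a smooth even function with value $1$ at $0$. Given a profile, and assuming $r<\ell$ on $\Sigma$, we set
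\begin{equation}
A(t)=\int_0^t a,\qquad h=\frac{a'}{a},\qquad D=\div\left(\frac{\nabla r}{a(r)}\right)=\frac{\Lap r-h(r)|\nabla r|^2}{a(r)}.
\end{equation}
\end{definition}

The basic example is $a=\sn^{k-1}$, for which $\sigma A(t)=|B^k_\kappa(t)|$. In that case (\ref{eq:hess}) says that on a minimal submanifold
\begin{equation}
\label{eq:D}
D\geq \frac{k\ct(r)}{a(r)}\,(1-|\nabla r|^2).
\end{equation}

The next lemma compares $\Sigma$ with a ball whose radius $\rho$ is allowed to vary from point to point. It does not require $\Sigma$ to be minimal or connected.

\begin{lemma}
\label{lem:identity}
Let $a$ be a profile, and let $I$ be a smooth positive even function on $(-\ell,\ell)$. Let $\rho:\Sigma\to(0,\ell)$ be smooth, with $\rho=r$ on $\pr\Sigma$, and put
\[
K=\int_r^\rho\frac{\d t}{a(t)I(t)^2}.
\]
Then
\begin{equation}
\label{eq:identity}
\begin{split}
|\Sigma|-\sigma A(\rho(y))=\int_\Sigma\bigg(&1-|\nabla r|^2+\frac{I(r)^2}{I(\rho)^2}|\nabla\rho|^2\\
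&+(A(\rho)-A(r))D+K\div\big(I(r)^2\nabla A(\rho)\big)\bigg),
\end{split}
\end{equation}
where the integral is the limit of the integrals over $\{r>\epsilon\}$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
On $\Sigma\setminus\{y\}$, consider the vector field
\begin{equation}
Z=(A(r)-A(\rho))\frac{\nabla r}{a(r)}-K\,I(r)^2\,\nabla A(\rho).
\end{equation}
Both coefficients vanish where $\rho=r$, so $Z=0$ on $\pr\Sigma$. Next, we have
\[
\Big\langle\nabla(A(r)-A(\rho)),\frac{\nabla r}{a(r)}\Big\rangle=|\nabla r|^2-\frac{\langle\nabla r,\nabla A(\rho)\rangle}{a(r)}
\]
and
\[
I(r)^2\langle\nabla K,\nabla A(\rho)\rangle=\frac{I(r)^2}{I(\rho)^2}|\nabla\rho|^2-\frac{\langle\nabla r,\nabla A(\rho)\rangle}{a(r)}.
\]
The mixed terms cancel in $\div Z$. Hence $1-\div Z$ is the integrand in (\ref{eq:identity}).

It remains to find the flux through $\{r=\epsilon\}$, where the outward conormal of $\{r>\epsilon\}$ is $-\nabla r/|\nabla r|$. The first term of $Z$ contributes
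\[
\int_{\{r=\epsilon\}}(A(\rho)-A(\epsilon))\frac{|\nabla r|}{a(\epsilon)}\longrightarrow\sigma A(\rho(y)).
\]
On this set $K=O(\epsilon^{2-k}|\log\epsilon|)$, so the second term contributes $O(\epsilon|\log\epsilon|)$. The divergence theorem completes the proof.
\end{proof}

All of our equality cases will lead to the conditions
\begin{equation}
\label{eq:rigid}
|\nabla r|=1\ \text{ and }\ \Lap r=h(r)\ \text{ on }\Sigma\setminus\{y\},\qquad r\text{ is constant on }\pr\Sigma.
\end{equation}

\begin{lemma}
\label{lem:rigid}
If (\ref{eq:rigid}) holds, then $\Sigma$ is the image under $\exp_y$ of a centred ball in $T_y\Sigma$. Suppose in addition that $\Sigma$ is minimal, $N$ has sectional curvature at most $\kappa$, and $a=\sn^{k-1}$. Then $\Sigma$ is totally geodesic and has constant curvature $\kappa$.
\end{lemma}

\begin{proof}
Let $R$ be the value of $r$ on $\pr\Sigma$. Since $|\nabla r|=1$, the function $r$ has no interior maximum, so $r<R$ in the interior. Moreover $\ol\nabla r$ is tangent to $\Sigma$. The integral curves of $\nabla r$ are therefore radial geodesics of $N$, running from $y$ to $\pr\Sigma$, and this gives the first claim.

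Under the additional hypotheses, $\nabla^2r$ is the restriction of $\ol\nabla^2r$. It is thus at least $\ct(r)(g-dr^2)$, and it has the same trace, so the two are equal. Hence the metric of $\Sigma$ is $dr^2+\sn(r)^2g_{\mathbb{S}^{k-1}}$. The traced Gauss equation now gives $k(k-1)\kappa\leq k(k-1)\kappa-|\mathrm{II}|^2$, so the second fundamental form $\mathrm{II}$ vanishes.
\end{proof}

\begin{proposition}
\label{prop:harm}
Let $a$ be a profile such that $a'(r)\geq0$ and $D\geq0$ on $\Sigma\setminus\{y\}$. Then
\begin{equation}
|\Sigma|\geq\sigma\int_{\pr\Sigma}A(r)\d\mu_y,
\end{equation}
and equality implies (\ref{eq:rigid}).
\end{proposition}

\begin{proof}
Let $F$ be the harmonic function on $\Sigma$ with boundary values $A(r)$. It lies between the extreme boundary values, so $\rho=A^{-1}(F)$ is smooth and positive. Away from $y$,
\[
\Lap A(r)=a(r)^2D+2a'(r)|\nabla r|^2\geq0.
\]
Near $y$ we have $A(r)<F$. The maximum principle therefore gives $r\leq\rho$ on $\Sigma$.

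Now apply Lemma \ref{lem:identity} with $I=1$. The last term vanishes, and we obtain
\[
|\Sigma|-\sigma F(y)=\int_\Sigma\left(1-|\nabla r|^2+|\nabla\rho|^2+(A(\rho)-A(r))D\right)\geq0.
\]
If equality holds, then $|\nabla r|=1$ and $\rho$ is constant. Hence $r$ is constant on $\pr\Sigma$ and $r<\rho$ in the interior, which forces $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introharm}]
Take $a=\sn^{k-1}$. The assumption on $r$ gives $\ct(r)\geq0$. So $a'(r)\geq0$, and $D\geq0$ by (\ref{eq:D}). Proposition \ref{prop:harm} and Lemma \ref{lem:rigid} give the inequality and show that only the stated balls can attain it. Those balls clearly do attain it.
\end{proof}

\begin{remark}
Embeddedness is assumed for convenience. On an immersed $\Sigma$, the function $r$ has finitely many zeros, and after shrinking $\Sigma$ slightly none of them lies on the boundary. Each further zero $y'$ subtracts a further term $\sigma A(\rho(y'))$ from the left side of (\ref{eq:identity}), which only strengthens our inequalities.
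\end{remark}

\section{Exit times}
\label{sec:exit}

In this section we isolate the one property of the distance function that the proof of Theorem \ref{thm:main} needs.

\begin{definition}
\label{def:adm}
Let $a$ be a profile on $(0,\infty)$ that is increasing, convex and log-concave. For $\lambda>0$, define smooth even functions $T$ and $I$ by
\begin{equation}
T'=\frac Aa,\quad T(0)=0;\qquad\qquad (aI')'=\lambda aI,\quad I(0)=1.
\end{equation}
We say that $(\Sigma,y)$ is \emph{$a$-admissible} if $\Lap T(r)\geq1$ on $\Sigma$.
\end{definition}

Suppose that the geodesic spheres about a point have area density $a$, as they do in the space form when $a=\sn^{k-1}$. On the ball of radius $R$ about that point, the solutions of (\ref{eq:upsi}) are then $T(R)-T(r)$ and $I(r)/I(R)$.

\begin{theorem}
\label{thm:exit}
Let $(\Sigma,y)$ be $a$-admissible, and define $R$ by $\sigma A(R)=|\Sigma|$. Then the solutions of (\ref{eq:upsi}) satisfy
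\begin{equation}
u(y)\leq T(R),\qquad\qquad\psi(y)\geq\frac1{I(R)}.
\end{equation}
Equality in either one implies (\ref{eq:rigid}).
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} using Theorem \ref{thm:exit}]
For $\kappa\leq0$ and $k\geq2$, the profile $a=\sn^{k-1}$ is increasing, convex and log-concave. Since $\sn'$ is nondecreasing, we have $\sn^k=k\int_0^t a\sn'\leq kA\sn'$. In other words $k\ct\geq a/A$, so (\ref{eq:D}) gives $A(r)D\geq1-|\nabla r|^2$.

On the other hand $\nabla T(r)=A(r)\nabla r/a(r)$, so for any profile
\begin{equation}
\label{eq:TD}
\Lap T(r)=|\nabla r|^2+A(r)D.
\end{equation}
Thus $(\Sigma,y)$ is admissible. Theorem \ref{thm:exit} gives (\ref{eq:main}), and Lemma \ref{lem:rigid} gives the equality case.
\end{proof}

\begin{corollary}[\cite{BH,NZ1}]
\label{cor:prescribed}
Let $\Sigma^k$ be a minimal submanifold of a ball of radius $R_0$ in $\mathbb{R}^n$ or $\mathbb{H}^n$, with $\pr\Sigma$ on the boundary of the ball. Suppose that $y\in\Sigma$ is at distance $d<R_0$ from the centre $o$. Then the radius $R$ of $\Sigma^*$ satisfies $R^2\geq R_0^2-d^2$ or $\cosh R\geq\cosh R_0/\cosh d$, respectively.
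\end{corollary}

\begin{proof}
Write $r_o$ for the distance to $o$. In $\mathbb{R}^n$ we have $u=(R_0^2-r_o^2)/2k$ and $T(t)=t^2/2k$. In $\mathbb{H}^n$ take $\lambda=k$. Then $\psi=\cosh r_o/\cosh R_0$ and $I=\cosh$.
\end{proof}

\begin{remark}
For $0<\alpha<1$, the function $t^\alpha$ is a positive multiple of $\int_0^\infty(1-e^{-\lambda t})\lambda^{-1-\alpha}\d\lambda$. So Theorem \ref{thm:main} also gives $\E\,\tau^\alpha\leq\E\,(\tau^*)^\alpha$ for all such $\alpha$.
\end{remark}

The proof of Theorem \ref{thm:exit} uses some elementary properties of the model functions. Note that $aI'=\lambda\int_0^taI$, so $I$ and $I'$ are positive on $(0,\infty)$. We put $z=I'/I$.

\begin{lemma}
\label{lem:ode}
For a profile as in Definition \ref{def:adm}, the following hold on $(0,\infty)$.
\begin{enumerate}
\item The functions $A/a$ and $z$ are nondecreasing.
\item We have $\lambda\leq z^2+za/A$.
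\item The functions $a^2/A$ and $aI/z$ are nondecreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By log-concavity $h$ is nonincreasing, so $a=\int_0^tha\geq hA$. Hence $(A/a)'=1-hA/a\geq0$. Next, $z'=\lambda-z^2-hz$, and so
\[
z''=-(2z+h)z'-h'z\geq-(2z+h)z'.
\]
Since $z'(0)=\lambda/k>0$, the derivative $z'$ stays positive.

(2) Let $b=aI$ and $\beta=\int_0^tb=aI'/\lambda$. Integrating by parts and using (1),
\[
\beta=AI-\int_0^t\frac Aa\,z\,b\geq AI-\frac Aa\,z\,\beta.
\]
Thus $(1+zA/a)\,aI'\geq\lambda AI$. Dividing by $AI$ gives the claim.

(3) We have $I''=(z'+z^2)I>0$. So $b$ is a product of nonnegative, increasing, convex functions, and is convex. The function $2b'\beta-b^2$ vanishes at $0$ and has derivative $2b''\beta\geq0$, so it is nonnegative. This says that $b^2/\beta=\lambda aI/z$ is nondecreasing. The same argument with $a$ in place of $b$ applies to $a^2/A$.
\end{proof}

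In particular $T$ and $I$ are convex and increase to infinity.

\begin{proof}[Proof of Theorem \ref{thm:exit}]
By (\ref{eq:TD}), admissibility means that
\begin{equation}
\label{eq:admD}
D\geq\frac{1-|\nabla r|^2}{A(r)}\geq0.
\end{equation}

We first treat $u$. The function $T(r)+u$ is subharmonic, so $u(y)\leq\int T(r)\d\mu_y$. The function $A\circ T^{-1}$ has derivative $(a^2/A)\circ T^{-1}$, so it is increasing and convex by Lemma \ref{lem:ode}(3). Proposition \ref{prop:harm} and Jensen's inequality now give
\[
\sigma A(R)\geq\sigma\int_{\pr\Sigma}A(r)\d\mu_y\geq\sigma A\big(T^{-1}(u(y))\big).
\]
Hence $u(y)\leq T(R)$. If equality holds here, then it holds in Proposition \ref{prop:harm}.

We now treat $\psi$. By the maximum principle, $0<\psi<1$ in the interior of $\Sigma$. Therefore $I(r)/\psi>1$ on all of $\Sigma$, and the equation
\begin{equation}
I(\rho)=\frac{I(r)}{\psi}
\end{equation}
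defines a smooth positive function $\rho$. It satisfies $\rho\geq r$, with equality on $\pr\Sigma$. We apply Lemma \ref{lem:identity} with this $\rho$ and with the function $I$ of Definition \ref{def:adm}.

By (\ref{eq:admD}), we have
\begin{equation}
\label{eq:good}
1-|\nabla r|^2+(A(\rho)-A(r))D\geq(1-|\nabla r|^2)\frac{A(\rho)}{A(r)}.
\end{equation}
The last term in (\ref{eq:identity}) may be negative, and we must show that (\ref{eq:good}) absorbs it.

Put $\varphi=\psi/I(r)=1/I(\rho)$. Then $A(\rho)=\Phi(\varphi)$, where $\Phi$ is defined by $\Phi(1/I(t))=A(t)$. We have $\Phi'(1/I(t))=-(aI/z)(t)$. So $\Phi$ is decreasing, and it is convex by Lemma \ref{lem:ode}(3).

Next, $\Lap I(r)=\lambda I(r)|\nabla r|^2+a(r)I'(r)D$. Using (\ref{eq:admD}) and Lemma \ref{lem:ode}(2), we find
\begin{align*}
\div(I(r)^2\nabla\varphi)&=\psi\big(\lambda I(r)-\Lap I(r)\big)\\
&\leq\psi\,(1-|\nabla r|^2)\,I(r)\Big(\lambda-\frac{za}{A}(r)\Big)\\
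&\leq\psi\,(1-|\nabla r|^2)\,I(r)z(r)^2.
\end{align*}
Since $\Phi''\geq0$, $\Phi'<0$ and $\psi=I(r)/I(\rho)$, it follows that
\begin{equation}
\label{eq:divF}
\div\big(I(r)^2\nabla A(\rho)\big)\geq-(1-|\nabla r|^2)\,\frac{a(\rho)}{z(\rho)}\,I(r)^2z(r)^2.
\end{equation}
Because $aI'$ is increasing, we also have
\begin{equation}
\label{eq:K}
0\leq K\leq\frac1{a(r)I'(r)}\int_r^\rho\frac{I'}{I^2}=\frac{1-\psi}{a(r)z(r)I(r)^2}.
\end{equation}
By Lemma \ref{lem:ode}(1), $z(r)\leq z(\rho)$ and $a(\rho)/a(r)\leq A(\rho)/A(r)$. Combining these with (\ref{eq:divF}) and (\ref{eq:K}) gives
\begin{equation}
\label{eq:bad}
K\div\big(I(r)^2\nabla A(\rho)\big)\geq-(1-\psi)(1-|\nabla r|^2)\frac{A(\rho)}{A(r)}.
\end{equation}

Inserting (\ref{eq:good}) and (\ref{eq:bad}) in (\ref{eq:identity}), we conclude that
\begin{equation}
\label{eq:deficit}
|\Sigma|-\sigma A(\rho(y))\geq\int_\Sigma\left(\psi^2|\nabla\rho|^2+\psi\,(1-|\nabla r|^2)\frac{A(\rho)}{A(r)}\right)\geq0.
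\end{equation}
Thus $\rho(y)\leq R$, and $\psi(y)=1/I(\rho(y))\geq1/I(R)$.

If equality holds, then (\ref{eq:deficit}) shows that $|\nabla r|=1$ and that $\rho$ is constant. The identity (\ref{eq:identity}) then reduces to $\int(A(\rho)-A(r))D=0$. Since $r<\rho$ in the interior, $D=0$, and (\ref{eq:rigid}) holds.
\end{proof}

\section{Green's functions}
\label{sec:green}

Let $G$ be the Dirichlet Green's function of $\Sigma$ with pole $y$. Let $\Sigma^*$ be the rotationally symmetric ball with area density $a$ and radius $R$, where $\sigma A(R)=|\Sigma|$. When $a=\sn^{k-1}$ this agrees with our earlier notation. The Green's function of $\Sigma^*$ with pole at the centre is
\[
G^*(t)=\frac1\sigma\int_t^R\frac{\d s}{a(s)},
\]
where $t$ is the distance to the centre.

\begin{theorem}
\label{thm:green}
Let $(\Sigma,y)$ be $a$-admissible. Then for every nondecreasing convex function $\chi$ on $[0,\infty)$,
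\begin{equation}
\label{eq:major}
\int_\Sigma\chi(G)\leq\int_{\Sigma^*}\chi(G^*).
\end{equation}
Moreover, for every bounded measurable $f$ on $\Sigma$,
\begin{equation}
\label{eq:source}
\int_\Sigma|f|\,G\leq\int_{\Sigma^*}f^*G^*.
\end{equation}
\end{theorem}

A minimal submanifold as in Theorem \ref{thm:main} is admissible at every interior point $y$. The left side of (\ref{eq:source}) bounds $|v(y)|$, and the right side is the value of $v^*$ at the centre. So Theorem \ref{thm:introtalenti} follows from Theorem \ref{thm:green}. Taking $\kappa=0$ gives the following explicit estimates.

\begin{corollary}
Let $\Sigma^k$ be a compact minimal submanifold of a Cartan--Hadamard manifold, and write $V=|\Sigma|$. Suppose that $-\Lap v=f$, with $v=0$ on $\pr\Sigma$. Let $f^\sharp$ be the decreasing rearrangement of $|f|$ on $(0,V)$. If $k\geq3$, then
\begin{equation}
\sup_\Sigma|v|\leq\frac{1}{k(k-2)|B^k_1|^{2/k}}\int_0^V\left(s^{\frac2k-1}-V^{\frac2k-1}\right)f^\sharp(s)\d s.
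\end{equation}
If $k=2$, then $\sup_\Sigma|v|\leq\frac1{4\pi}\int_0^V\log(V/s)f^\sharp(s)\d s$, and for $f\neq0$ and $0<\alpha<4\pi$,
\begin{equation}
\label{eq:BM}
\int_\Sigma\exp\left(\frac{\alpha|v|}{\|f\|_{L^1}}\right)\leq\frac{4\pi V}{4\pi-\alpha}.
\end{equation}
\end{corollary}

\begin{proof}
The two supremum bounds are (\ref{eq:source}), with $G^*$ written as a function of the enclosed volume $s$. For (\ref{eq:BM}) we follow Brezis and Merle \cite{BM}. By Jensen's inequality and the symmetry of the Green's function, the left side is at most $\sup_y\int_\Sigma e^{\alpha G}$. By (\ref{eq:major}), this is at most $\int_0^V(V/s)^{\alpha/4\pi}\d s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:green}]
For $t\geq0$, put $M(t)=\int_\Sigma(G-t)_+$. This is a positive, locally Lipschitz function, and $M'(t)=-|\{G>t\}|$ almost everywhere. Define $M^*$ in the same way using $G^*$, and let $\Psi=\sigma A\circ T^{-1}$.

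Let $t>0$ be a regular value of $G$. Then $\{G\geq t\}$ is a compact submanifold with smooth boundary. It is connected by the maximum principle, and it is $a$-admissible at $y$. Its Green's function is $G-t$, so its mean exit time from $y$ is $M(t)$. Theorem \ref{thm:exit} therefore gives
\[
-M'(t)\geq\Psi(M(t))\qquad\text{for almost every }t>0.
\]
For $M^*$ this holds with equality, because the superlevel sets of $G^*$ are centred balls. Theorem \ref{thm:exit} also gives $M(0)\leq T(R)=M^*(0)$.

Let $\Theta$ be a primitive of $1/\Psi$ on $(0,\infty)$. Then $\Theta(M)-\Theta(M^*)$ is nonincreasing, and it is nonpositive at $t=0$. Hence
\begin{equation}
\label{eq:M}
M(t)\leq M^*(t)\qquad\text{for all }t\geq0.
\end{equation}
Up to a constant, $\chi$ is a positive superposition of the functions $(\,\cdot-t)_+$ with $t\geq0$. Since $|\Sigma|=|\Sigma^*|$, inequality (\ref{eq:major}) follows.

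Now let $E\subset\Sigma$ have positive measure. Let $E^*\subset\Sigma^*$ be the centred ball of the same volume, and let $t$ be the value of $G^*$ on $\pr E^*$. By (\ref{eq:M}),
\[
\int_EG\leq M(t)+t|E|\leq M^*(t)+t|E^*|=\int_{E^*}G^*.
\]
Taking $E=\{|f|>s\}$ and integrating in $s$ proves (\ref{eq:source}).
\end{proof}

\section{Rank one symmetric spaces}
\label{sec:rankone}

Let $N^n$ be a real, complex, quaternionic or octonionic hyperbolic space, and let $m=1,2,4$ or $8$ accordingly. We normalise the metric so that the largest sectional curvature is $-1$. Geodesic spheres then have area density
\begin{equation}
\label{eq:rankone}
a(t)=\sinh^{n-1}t\,\cosh^{m-1}t.
\end{equation}
When $m>1$, the comparison with constant curvature in Theorem \ref{thm:main} is not sharp for domains in $N$. The admissibility condition lets us compare with the balls of $N$ itself.

\begin{theorem}
\label{thm:rankone}
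Suppose that either
\begin{enumerate}
\item $\Sigma$ is a compact connected smooth domain in $N$, and $\Sigma^*$ is a geodesic ball in $N$ of the same volume; or
\item $N$ is a complex hyperbolic space, $\Sigma$ is a compact connected complex submanifold with smooth boundary, and $\Sigma^*$ is a ball of the same volume in a totally geodesic complex subspace of the same dimension.
\end{enumerate}
Then the inequalities (\ref{eq:main}), (\ref{eq:major}) and (\ref{eq:source}) hold. Equality in one of the inequalities (\ref{eq:main}) occurs only if $\Sigma$ is congruent to $\Sigma^*$, with centre $y$.
\end{theorem}

\begin{proof}
The profile (\ref{eq:rankone}) is increasing and convex. It is log-concave because $n\geq m$ and
\[
h'=-\frac{n-1}{\sinh^2t}+\frac{m-1}{\cosh^2t}.
\]
In case (1) we have $k=n$, $|\nabla r|=1$ and $\Lap r=h(r)$. So $\Lap T(r)=1$ by (\ref{eq:TD}).

In case (2), let $k$ be the real dimension of $\Sigma$. Take $a=\sinh^{k-1}\cosh$, which is (\ref{eq:rankone}) with $n=k$ and $m=2$. Then $A=\sinh^k/k$. If $J$ is the complex structure, the ambient Hessian is
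\[
\ol\nabla^2r=\coth r\,(g-dr^2)+\tanh r\,(dr\circ J)^2.
\]
The submanifold $\Sigma$ is minimal, and its tangent spaces are $J$-invariant. Therefore
\[
\Lap r=\coth r\,(k-|\nabla r|^2)+\tanh r\,|\nabla r|^2=h(r)|\nabla r|^2+\frac{a(r)}{A(r)}(1-|\nabla r|^2).
\]
Again $\Lap T(r)=1$.

In both cases $(\Sigma,y)$ is admissible. The volume, the Green's function and the solutions of (\ref{eq:upsi}) on $\Sigma^*$ are those determined by $a$. So the inequalities follow from Theorems \ref{thm:exit} and \ref{thm:green}. The equality case follows from the first part of Lemma \ref{lem:rigid}.
\end{proof}

\section{The sphere}
\label{sec:sphere}

In this section $N=\mathbb{S}^n$ and $a=\sin^{k-1}$. The spherical analogue of Corollary \ref{cor:prescribed} corresponds to $\lambda=-k$ and $I=\cos$, and the function $\Phi$ of Section \ref{sec:exit} is then no longer convex. We will replace $\Phi$ by one of its tangent lines. By choosing $y$ closest to the centre, we can discard the part of $\Sigma$ where this replacement is not valid.

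\begin{theorem}
\label{thm:sphere}
Let $\Sigma$ and $\rho_0$ be as in Theorem \ref{thm:introsphere}. In place of (\ref{eq:kcond}), suppose that $k\cos^2\rho_0\geq2$, and that for some $t\in(\rho_0,\pi/2)$,
\begin{equation}
\label{eq:tcond}
A(t)-A(\rho_0)\geq\sin^{k-2}\!\rho_0\,\cos\rho_0\,(\sec t-1).
\end{equation}
Then $|\Sigma|\geq\sigma A(\rho_0)$, with equality only if $\Sigma$ is a totally geodesic disk of radius $\rho_0$.
\end{theorem}

For any fixed $k\geq3$, these hypotheses hold when $\rho_0$ is small, with no further restriction on $R$.

\begin{proof}[Proof of Theorem \ref{thm:introsphere} using Theorem \ref{thm:sphere}]
Put $c=\cos\rho_0$. Condition (\ref{eq:kcond}) gives $kc^2\geq2$. Choose $t$ with $\cos t=c/2$. The right side of (\ref{eq:tcond}) is then at most $2(1-c^2)^{\frac{k-2}2}$. The left side is
\[
\int_{c/2}^c(1-s^2)^{\frac{k-2}2}\d s\geq\frac c4\left(1-\tfrac9{16}c^2\right)^{\frac{k-2}2}.
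\]
For $0<c<1$ we have
\[
\frac{1-\frac9{16}c^2}{1-c^2}\geq1+\tfrac7{16}c^2\geq e^{c^2/3}.
\]
So (\ref{eq:tcond}) holds provided that $e^{(k-2)c^2/6}\geq8/c$, and this is (\ref{eq:kcond}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Let $r_o$ be the distance to the centre of the ball, and let $y\in\Sigma$ minimise $r_o$. Then $y$ is an interior point. The function $\psi=\cos r_o/\cos R$ satisfies
\[
1\leq\psi\leq\psi(y)=\sec\rho_0,\qquad\psi|_{\pr\Sigma}=1.
\]
By minimality, both $\psi$ and $\cos r$ solve $\Lap f=-kf$. On $\{r<\pi/2\}$, the quotient $\varphi=\psi/\cos r\geq1$ therefore satisfies
\begin{equation}
\label{eq:phiharm}
\div(\cos^2\!r\,\nabla\varphi)=0.
\end{equation}

Define $\Phi$ on $[1,\infty)$ by $\Phi(\sec s)=A(s)$. Then $\Phi'(\sec s)=\sin^{k-2}s\cos^2s$, and the $s$-derivative of this expression has the sign of $k\cos^2s-2$. So $\Phi$ is increasing, convex on $[1,\sqrt{k/2}]$, and concave afterwards.

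Let $L$ be the tangent line of $\Phi$ at the point $\sec\rho_0\leq\sqrt{k/2}$, and put $\varphi_1=\sec\rho_0\sec t$. Condition (\ref{eq:tcond}) says exactly that
\begin{equation}
\label{eq:L1}
L(\varphi_1)\leq A(t).
\end{equation}
The function $\Phi-L$ is nonnegative on the interval where it is convex. It is also nonnegative at $\varphi_1$, since $\Phi(\varphi_1)\geq\Phi(\sec t)=A(t)$. By concavity on the remaining interval,
\begin{equation}
\label{eq:L2}
L\leq\Phi\qquad\text{on }[1,\varphi_1].
\end{equation}

For $0<\delta<A(\rho_0)$, consider the compact set
\[
\Omega_\delta=\{\psi\leq\varphi_1\cos r\}\cap\{A(r)\leq L(\varphi)-\delta\}\subset\Sigma.
\]
The first condition means that $r<\pi/2$ and $\varphi\leq\varphi_1$. The set $\Omega_\delta$ contains a neighbourhood of $y$, because $L(\varphi(y))=A(\rho_0)$.

We claim that $\Omega_\delta$ meets neither $\pr\Sigma$ nor $\{\varphi=\varphi_1\}$. At a point of $\pr\Sigma$ with $r<\pi/2$ and $\varphi\leq\varphi_1$, we have $\varphi=\sec r$. There $A(r)=\Phi(\varphi)\geq L(\varphi)$ by (\ref{eq:L2}). At a point with $\varphi=\varphi_1$, we have $\cos r=\psi/\varphi_1\leq\cos t$. There $A(r)\geq A(t)\geq L(\varphi)$ by (\ref{eq:L1}). In both cases the second condition fails, which proves the claim.

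By Sard's theorem, it follows that for almost every $\delta$ the set $\Omega_\delta$ is a compact manifold with smooth boundary, on which $A(r)=L(\varphi)-\delta$. On $\Omega_\delta$ we have $0<L(\varphi)-\delta<A(t)$. So $A(\rho)=L(\varphi)-\delta$ defines a smooth function $\rho$ with values in $(0,\pi/2)$. It satisfies $\rho\geq r$, with equality on $\pr\Omega_\delta$.

Apply Lemma \ref{lem:identity} to $\Omega_\delta$, with $\ell=\pi/2$ and $I=\cos$. Since $L$ is affine, the last term vanishes by (\ref{eq:phiharm}). Moreover $D\geq0$ by (\ref{eq:D}). Hence
\[
|\Sigma|\geq|\Omega_\delta|\geq\sigma\big(A(\rho_0)-\delta\big)+\int_{\Omega_\delta}(1-|\nabla r|^2).
\]
Letting $\delta\searrow0$ proves the inequality.

The sets $\Omega_\delta$ increase as $\delta$ decreases, so equality forces $|\nabla r|=1$ near $y$. Then $\Sigma$ is totally geodesic near $y$, and hence everywhere, by analyticity. Since $y$ is its closest point to the centre, $\Sigma$ is a disk of radius $\rho_0$.
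\end{proof}

\subsection{The area ratio}

For $\kappa\leq0$, the ratio of the area of a minimal submanifold in a geodesic ball to the area of the model disk is nondecreasing in the radius \cite{An}. In the sphere, Gulliver and Scott \cite{GS} proved a weighted version. We note that some weight is necessary, even within a hemisphere.

\begin{proposition}
There is a minimal surface $\Sigma\subset\mathbb{S}^3$ and a point $o$ such that the ratio $|\Sigma\cap B_t(o)|/\big(2\pi(1-\cos t)\big)$ is strictly decreasing for $t<\pi/2$ close to $\pi/2$.
\end{proposition}

\begin{proof}
Take the Clifford torus $\frac1{\sqrt2}(\cos\theta,\sin\theta,\cos\phi,\sin\phi)$, whose area element is $\frac12\d\theta\d\phi$, and let $o=(1,0,0,0)$. Put $c=\cos t$. For $0\leq c<1/\sqrt2$, the set $\Sigma\cap B_t(o)=\{\cos\theta>\sqrt2c\}$ has area $2\pi\arccos(\sqrt2c)$. The ratio is therefore $\arccos(\sqrt2c)/(1-c)$. Its derivative in $c$ at $c=0$ is $\frac\pi2-\sqrt2>0$, and $c$ is a decreasing function of $t$.
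\end{proof}

\end{document}
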